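\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmq}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\Draw}{Draw}
\DeclareMathOperator{\Descend}{Descend}
\DeclareMathOperator{\Start}{Start}
\DeclareMathOperator{\Move}{Move}

\begin{document}
\title{Estimating the geometric median in Hilbert spaces in one pass: optimal distribution-free approximation of the empirical median}
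\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic gradient estimators of the geometric median are known to be as accurate as the empirical median, but only under regularity assumptions, and only from a sample size that depends on the law and on the step sequence. We give a one-pass algorithm without these restrictions. It stores a bounded number of vectors, makes a bounded number of vector operations per observation, and has no scale parameter. For every law on a separable Hilbert space, with high probability, its output solves the estimating equation of the empirical median of the $n$ observations with an error $n^{-2/3}$, up to logarithmic factors and an absolute constant. No algorithm with $n^{o(1)}$ bits of memory achieves a larger exponent. We deduce that the two estimators are equivalent at first order, uniformly in the law, the dimension and the conditioning, at every scale not smaller than the parametric one. Distribution-free $L^{p}$ rates and an exact law of the iterated logarithm for the spatial rank follow.
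\end{abstract}

\section{Introduction}

The geometric median of a random vector minimizes its mean distance to a point. It goes back in statistics to \cite{Hal48}, and its existence, uniqueness and robustness in Banach spaces were studied by \cite{Kem87}. The reference estimator is the empirical median $m_{n}$, the solution of the Fermat-Weber problem for the sample. Its behavior is well understood (see \cite{Chaud92}, \cite{CC14}, \cite{Rom22} and \cite{MS23}). It can be computed by Weiszfeld's iterations \citep{VZ00} or in nearly linear time \citep{CLMPS16}, but these methods read the sample many times.

For large samples of high dimensional or functional data, \cite{HC} proposed an averaged stochastic gradient algorithm, which reads each observation once and has the same limit law as $m_{n}$. \cite{CCG17} obtained confidence balls for it, and \cite{God16}, which is our starting point, obtained its $L^{p}$ and almost sure rates. These results suppose that the law is not concentrated on a line and that $\nm{X-h}^{-2}$ has a uniformly bounded expectation. Their constants, and the sample size from which they are informative, depend on these inverse moments, on the smallest eigenvalue of the Hessian, and on how well the steps fit the unknown scale of the data. The stochastic Newton algorithms of \cite{GL23} are designed for ill-conditioned laws, but they store a matrix and their guarantees are asymptotic. General one-pass methods that compete with the empirical minimizer \citep{FGKS15,LMWJ22} require smoothness, strong convexity and a sample size that grows with the condition number.

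Much more is known on the real line, where accuracy can be measured by ranks. Finding the exact median of a randomly ordered stream in one pass requires a memory of order $\sqrt{n}$ \citep{MP80}. However, \cite{MV12} find an element of rank $n/2\pm n^{1/3+o(1)}$ with a bounded number of registers, and the exponent $1/3$ is optimal by a lower bound of \cite{GM09}. Since $n^{1/3}$ is much smaller than the sampling fluctuation $\sqrt{n}$, nothing is lost statistically, whatever the law. These algorithms rely on the order of the real line.

The aim of this work is to prove that the same holds in any separable Hilbert space. We construct a one-pass estimator $Z_{n}$, with the memory and the cost of a stochastic gradient algorithm, such that for \emph{every} law, with probability at least $1-1/n$,
\begin{equation}\label{intro}
\nm{\sum_{i=1}^{n}\frac{Z_{n}-X_{i}}{\nm{Z_{n}-X_{i}}}}\leq C\,n^{1/3}(\ln n)^{8}.
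\end{equation}
Here $C$ is an absolute constant, and ties are read in the sense of subgradients. The law may have atoms, lie on or near a line, and have clusters at arbitrarily many scales. To our knowledge, no distribution-free bound $o(\sqrt{n})$ was known for a bounded-memory estimator, even in the plane. We then show that (\ref{intro}) makes $Z_{n}$ and $m_{n}$ equivalent in norm, with no condition number. On the way we prove a distribution-free and dimension-free bound on the increments of the empirical spatial rank, of the type that \cite{Bah66} used for quantiles.

Several ideas are borrowed. Correcting an estimate along shrinking blocks is the principle of \cite{MV12}. The control variates are those of \cite{JZ13} and \cite{FGKS15}. Proximal steps \citep{Roc76} with geometrically increasing regularization were used by \cite{AZ18} to make gradients small. Random pivots are classical in selection, and our lower bound adapts the argument of \cite{GM09} to independent observations. The results are theoretical: we count exact operations on real numbers and vectors, and the constants and the powers of the logarithm are large.

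Section \ref{secdef} contains the definitions and the convexity inequality behind the construction. The algorithms are described in Section \ref{secalgo}. Section \ref{secrates} gives the main bound, its optimality and the comparison with the empirical median. Section \ref{secas} deals with $L^{p}$ and almost sure rates. The main intermediate results are stated in the text, and all proofs are in the Appendix.

\section{Definitions and convexity properties}\label{secdef}

Let $X,X_{1},X_{2},\dots$ be independent with the same law $\mu$ on a separable Hilbert space $H$. Except in Corollary \ref{correg}, \emph{no assumption is made on $\mu$}. The letters $c,C$ denote positive absolute constants, which may change from line to line, and $\B(z,h)$ is the closed ball with center $z$ and radius $h$. Let
\[
G(x):=\E\left[\nm{x-X}-\nm{X}\right],\qquad G_{n}(x):=\frac1n\sum_{i=1}^{n}\left(\nm{x-X_{i}}-\nm{X_{i}}\right).
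\]
A median minimizes $G$, and an empirical median $m_{n}$ minimizes $G_{n}$.

To deal with atoms, we call \emph{marked point} a point $x\in H$ together with a vector $u$ of the closed unit ball, its mark. We denote it simply by $x$, and put
\[
U(x,a):=\begin{cases}\dfrac{x-a}{\nm{x-a}}&\text{if }a\neq x,\\ u&\text{if }a=x,\end{cases}\qquad
\Phi(x):=\E\left[U(x,X)\right],\qquad \Phi_{n}(x):=\frac1n\sum_{i=1}^{n}U(x,X_{i}).
\]
The vector $\Phi(x)$ is the spatial rank of $x$. For a continuous law on the real line it equals $2\Prob(X\leq x)-1$. We use two standard properties.
\begin{itemize}
\item[\textbf{(P1)}] As the mark varies, $\Phi(x)$ describes the subdifferential $\partial G(x)$, and $\Phi_{n}(x)$ describes $\partial G_{n}(x)$.
\item[\textbf{(P2)}] $G$ is convex and $1$-Lipschitz, and $G(x)/\nm{x}\to1$ as $\nm{x}\to\infty$. Hence $G-\scal{w,\cdot}$ has a minimizer whenever $\nm{w}<1$.
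\end{itemize}
We fix a median $m$, marked so that $\Phi(m)=0$, and write
\[
\zeta_{n}:=\Phi_{n}(m),\qquad \Sigma:=\E\left[U(m,X)\otimes U(m,X)\right].
\]
Note that $\tr\Sigma\leq1$, with equality if $m$ is not an atom.

A point $z$ is an \emph{$\eta$-median} of the sample if $\nm{\Phi_{n}(z)}\leq\eta$ for some mark. Such a point becomes an exact empirical median when $\lceil n\eta\rceil$ copies of it are added to the sample. If $\eta<1$, its sum of distances to the sample is at most $(1+\eta)/(1-\eta)$ times the smallest possible one.

The following inequality takes the place of smoothness. It involves no unit of length.

\begin{lem}\label{lemcoco}
For all marked points $x,x'$ there is a unit vector $e$, equal to $(x-x')/\nm{x-x'}$ when the two locations differ, such that for all $a\in H$,
\[
\nm{U(x,a)-U(x',a)}^{2}\leq2\scal{U(x,a)-U(x',a),e}.
\]
In particular $\E\nm{U(x,X)-U(x',X)}^{2}\leq2\nm{\Phi(x)-\Phi(x')}$, and the same holds for the empirical law.
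\end{lem}

\section{The algorithms}\label{secalgo}

By Lemma \ref{lemcoco}, a small difference $y$ between two spatial ranks can be measured from $s$ observations with an error of order $\sqrt{\nm{y}/s}$, instead of $1/\sqrt{s}$. We first show that a prescribed difference can also be \emph{produced} with about this accuracy. The estimator is then a Robbins-Monro recursion on the spatial rank.

\subsection{Moving the spatial rank}\label{secmove}

We define two procedures, $\Start$ and $\Move(x,y)$, where $x$ is a marked point and $y\in H$. Each reads at most $s$ new observations and depends on a confidence parameter $\ell\geq\max(1,\ln s)$.

\begin{prop}\label{propmove}
The procedures store $O(1)$ vectors and scalars and make $O(1)$ vector operations per observation. They return a marked point $x'$ such that, with probability at least $1-e^{-2\ell}$,
\begin{enumerate}
\item for $\Start$, $\nm{\Phi(x')}\leq C\ell^{4}/\sqrt{s}$;
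\item for $\Move(x,y)$, provided that $\nm{\Phi(x)}+\nm{y}\leq1/2$,
\[
\nm{\Phi(x')-\Phi(x)-y}\leq C\left(\ell^{4}\sqrt{\frac{\nm{y}}{s}}+\frac{\ell^{8}}{s}\right).
\]
\end{enumerate}
\end{prop}

Let $c_{0}$ be a small absolute constant and $C_{0},C_{1}$ two large ones, chosen in this order. If $16C_{1}\ell^{8}>s$, or if $\nm{y}>1/2$, there is nothing to prove and we return the first observation with mark $0$. Otherwise the two procedures differ only by a control variate $W$ and a variance level $v$:
\[
\Start:\ W=0,\ v=1;\qquad\quad \Move(x,y):\ W=U(x,\cdot)+y,\ v=\max\left(\nm{y},\frac{16C_{1}\ell^{8}}{s}\right).
\]
Put
\[
\varepsilon=\sqrt{\frac{C_{1}\ell^{8}v}{s}},\quad L=\lceil C_{0}\ell\rceil,\quad \alpha=\frac{\varepsilon}{100L^{2}},\quad \beta=\frac{\varepsilon}{3L},\quad \gamma=\frac{c_{0}\alpha^{2}}{vL},\quad T=\left\lceil\frac{L}{\gamma}\right\rceil,
\]
so that $1/s\leq\varepsilon\leq v/4\leq1/4$. The vector $V(z,X):=U(z,X)-W(X)$ is a stochastic subgradient of $F:=G-\scal{\E[W(X)],\cdot}$. We look for a marked point at which $\Psi(z):=\E[V(z,X)]$ has norm $O(\varepsilon)$. Three operations are used, each time with new observations.

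\begin{itemize}
\item $\Prox(a,h)$, for $a\in H$ and $h>0$, returns the last term $\xi_{T}$ of the stochastic gradient recursion
\begin{equation}\label{sgd}
\xi_{0}=0,\qquad \xi_{t+1}=\xi_{t}-\gamma\left(\xi_{t}+V(a+h\xi_{t},X_{t+1})\right),
\end{equation}
in which all marks are $0$.
\item $\Descend(z,h)$ repeats $L$ times the updates $h\leftarrow h/32$ and $z\leftarrow z+h\Prox(z,h)$, and returns $(z,h)$.
\item $\Draw(A)$ reads at most $T$ observations and returns the first one that belongs to $A$. It \emph{fails} if there is none.
\end{itemize}

Let $a+h\xi(a,h)$ be the minimizer of $F+\nm{\cdot-a}^{2}/(2h)$. Then $-\xi(a,h)$ is a subgradient of $F$ at this minimizer. Recursion (\ref{sgd}) estimates $\xi(a,h)$ with an accuracy that does not depend on the scale $h$.

\begin{lem}\label{lemsgd}
For all $a$ and $h$, with probability at least $1-2Te^{-L}$,
\[
\nm{\Prox(a,h)-\xi(a,h)}\leq\alpha\max\left(1,\nm{\xi(a,h)}/v\right).
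\]
\end{lem}

It remains to find the right scale, and the number of possible scales is not bounded in terms of $s$. The procedure therefore maintains a ball $\B(z,h)$ and makes its \emph{probability} decrease geometrically. At the beginning $h=\infty$ and the ball is $H$. For $k=1,\dots,L$, round $k$ uses the threshold $\theta=\varepsilon+3\beta(k-1)$ and goes as follows.

\begin{enumerate}
\item \emph{Pivot.} Let $a=\Draw(\B(z,h))$. If the draw fails, stop at $z$.
\item \emph{Descent} (skipped when $k=1$). Let $(z',h')=\Descend(z,h)$. If $\nm{a-z'}>5h'$, the new ball is $\B(z',h')$ and the round ends.
\item \emph{Bisection.} Set $r^{-}=0$ and $r^{+}=h/(4\alpha)$. Repeat the following $L$ times, or until a draw fails. Draw a point of $\{r^{-}<\nm{\cdot-a}<r^{+}\}$ and let $r$ be its distance to $a$. Set $r^{+}=r$ if $\nm{\Prox(a,\alpha r)}\leq\theta+\beta$, and $r^{-}=r$ otherwise. If $r^{-}=0$ at the end of the loop, stop at $a$.
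\item \emph{Change of scale.} Compute $\hat\xi=\Prox(a,h^{\circ})$ for $h^{\circ}=2^{j}\alpha r^{-}$, $j=1,2,\dots$, until $\|\hat\xi\|\leq\theta+2\beta$ or $j=L$. The new ball is given by $\Descend(a+h^{\circ}\hat\xi,h^{\circ})$.
\end{enumerate}

If round $L$ is completed, stop at the center of the ball. Finally, the point $z$ at which we stopped is returned with the mark that minimizes the norm of the average of $V(z,X_{t})$ over $T$ new observations. This mark is a projection on the unit ball; we take it to be $0$ if no observation equals $z$.

\subsection{The estimator}\label{secest}

Let $2^{K}\leq n<2^{K+1}$ and $\ell\geq\ln n$. If $K<9$, let $Z_{n}=X_{1}$ with mark $0$. Otherwise put $b=2^{\lceil2K/3\rceil}$. We use consecutive blocks of indices $I_{0},\dots,I_{J}$, with lengths $s_{j}$ and right ends $n_{j}$. The first two are $I_{0}=(b,2b]$ and $I_{1}=(2b,2^{K-1}]$. The others are defined backwards. The last one has length $b$ and ends at $b\lfloor n/b\rfloor$. A block $(t,t+s]$ with $t>2^{K-1}$ is preceded by $(t-2s,t]$ if $2s$ divides $t$ and $s<2^{K-2}$, and by $(t-s,t]$ otherwise.

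Among these dyadic blocks, each length smaller than $2^{K-2}$ occurs at most twice. These short blocks have total length less than $2^{K-1}$, so they are preceded by one to six blocks of length $2^{K-2}$. Therefore
\begin{equation}\label{blocks}
J\leq C\ln n,\qquad \sum_{j\geq2}\frac{1}{s_{j}}\leq\frac{C}{b},\qquad s_{j-1}\leq2s_{j}\ \text{ and }\ n_{j}\geq\frac n4\quad\text{for }j\geq2.
\end{equation}

Run $\Start$ on $I_{0}$ to get $x_{0}$, and let $x_{1}=x_{0}$. While reading block $I_{j}$, compute
\begin{equation}\label{rec}
A_{j}=\sum_{i\in I_{j}}U(x_{j-1},X_{i})\quad(j\geq1),\qquad x_{j}=\Move\left(x_{j-1},-\frac{A_{j-1}}{n_{j}}\right)\quad(j\geq2).
\end{equation}
The estimator is $Z_{n}:=x_{J}$. Each block thus measures its own imbalance and corrects that of the previous block. The algorithm stores $O(1)$ vectors and scalars, makes $O(1)$ vector operations per observation, and is equivariant under translations, orthogonal maps and dilations.

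\begin{rmq}\label{rmqonline}
Suppose that $\ell$ depends on $K$ only. Then the whole sequence $(Z_{n})$ can be updated online, with $O(\ln n)$ vectors and $O(\ln n)$ vector operations at time $n$. Indeed, $(x_{j},A_{j})$ depends only on $K$ and on the block $I_{j}$. At time $t$, there are $O(\ln t)$ values of $K$ for which $I_{0}$ or $I_{1}$ is being read. There are at most two values for which dyadic blocks are being read, with at most one block of each length.
\end{rmq}

\section{Distribution-free rates of convergence}\label{secrates}

\subsection{Optimal rate for the estimating equation}\label{secmain}

\begin{theo}\label{theomain}
For every law $\mu$, all $n\geq2$ and all $\ell\geq\ln n$, with probability at least $1-e^{-\ell}$,
\[
\nm{\Phi_{n}(Z_{n})}\leq\frac{C\ell^{8}}{n^{2/3}}\qquad\text{and}\qquad\nm{\Phi(Z_{n})+\zeta_{n}}\leq\frac{C\ell^{8}}{n^{2/3}}.
\]
\end{theo}

The first inequality concerns all the observations, although $Z_{n}$ is computed when almost all of them have been discarded. Proposition \ref{propmove} controls differences of $\Phi$. The next result transfers this control to $\Phi_{n}$ at points that depend on the data.

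\begin{prop}\label{propunif}
For every law $\mu$, all $n\geq2$ and all $\ell\geq\ln n$, with probability at least $1-e^{-2\ell}$, all marked points $x$ satisfy
\[
\nm{\Phi_{n}(x)-\zeta_{n}-\Phi(x)}\leq C\left(\sqrt{\frac{\ell\nm{\Phi(x)}}{n}}+\frac{\ell}{n}\right).
\]
\end{prop}

The bound is uniform over the whole space. The reason is geometric: at a given scale, the points from which the sample is seen in nearly the same directions lie in a thin tube, and a tube is covered by few balls in any dimension. The exponent $2/3$ of Theorem \ref{theomain} cannot be improved with a small memory.

\begin{prop}\label{proplower}
Let $n\geq2$ and let $r$ be an integer with $\ln n\leq r\leq cn^{1/3}$. Consider a one-pass algorithm, possibly randomized, that keeps at most $S$ bits between two observations. Suppose that for every law on $\{0,\dots,n\}$ it returns an $(r/n)$-median of the sample with probability at least $9/10$. Then $S\geq c\sqrt{n/r^{3}}$.
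\end{prop}

For fixed $0<\delta<1/3$, accuracy $n^{-2/3-\delta}$ thus requires of the order of $n^{3\delta/2}$ bits. This bound counts bits, whereas our algorithm counts vectors, as is necessary in infinite dimension.

\subsection{Uniform equivalence with the empirical median}\label{secequiv}

The usual way from a small gradient to a small distance is to divide by the smallest eigenvalue of the Hessian. This eigenvalue may be arbitrarily small, or may not exist. It can be avoided, because a direction in which $G_{n}$ is flat is also a direction in which $m_{n}$ fluctuates widely. Let $R$ be a median of the real variable $\nm{X-m}$, and let $m_{n}$ be any measurable choice of empirical median.

\begin{lem}\label{lemstab}
Let $\eta\geq1/n$ and $0<r\leq t$. For every law $\mu$ and every estimator $Z$,
\[
\Prob\left(Z\text{ is an }\eta\text{-median},\ \nm{m_{n}-m}\leq t,\ \nm{Z-m_{n}}\geq r\right)\leq C\eta\,\frac{t\sqrt{n}+R}{r}.
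\]
\end{lem}

\begin{theo}\label{theoequiv}
For every law $\mu$, all $n\geq2$, $\ell\geq\ln n$ and $0<r\leq t$,
\[
\Prob\left(\nm{Z_{n}-m_{n}}\geq r\right)\leq\Prob\left(\nm{m_{n}-m}>t\right)+\frac{C\ell^{8}}{n^{1/6}}\,\frac{t+R/\sqrt{n}}{r}+e^{-\ell}.
\]
In particular, take $\ell=\ln n$ and let the space and the law depend on $n$ in an arbitrary way, with corresponding radius $R_{n}$. If $\nm{m_{n}-m}=O_{P}(t_{n})$ for some $t_{n}>0$, then
\[
\nm{Z_{n}-m_{n}}=O_{P}\left(\frac{(\ln n)^{8}}{n^{1/6}}\left(t_{n}+\frac{R_{n}}{\sqrt{n}}\right)\right).
\]
\end{theo}

Hence every limit law of $(m_{n}-m)/t_{n}$ with $t_{n}\geq cR_{n}/\sqrt{n}$ is also a limit law of $(Z_{n}-m)/t_{n}$. This covers non-Gaussian limits, rates slower than $n^{-1/2}$, growing dimension, and condition numbers that diverge at any speed.

The restriction on $t_{n}$ concerns laws that are strongly concentrated near their median. Indeed, in the regular case the Hessian $\Gamma_{m}$ has norm at most $\E[\nm{X-m}^{-1}]$. The asymptotic standard error $\sqrt{\tr(\Gamma_{m}^{-1}\Sigma\Gamma_{m}^{-1})/n}$ is then at least $n^{-1/2}$ times the harmonic mean of $\nm{X-m}$.

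\section{$L^{p}$ and almost sure rates of convergence}\label{secas}

We now take $\ell=K^{2}$. The estimator then has no parameter, and it is updated online by Remark \ref{rmqonline}.

\begin{cor}\label{corfree}
For all $p\geq1$ there is a constant $C_{p}$, depending only on $p$, such that for every law and all $n\geq2$,
\[
\left(\E\nm{\Phi(Z_{n})+\zeta_{n}}^{p}\right)^{1/p}\leq\frac{C_{p}(\ln n)^{16}}{n^{2/3}},\qquad\left(\E\nm{\Phi(Z_{n})}^{p}\right)^{1/p}\leq\frac{C_{p}}{\sqrt{n}}.
\]
Moreover, $n\E\nm{\Phi(Z_{n})}^{2}\to\tr\Sigma$ uniformly in the law, and almost surely
\[
\nm{\Phi_{n}(Z_{n})}=O\left(\frac{(\ln n)^{16}}{n^{2/3}}\right),\qquad\limsup_{n\to\infty}\sqrt{\frac{n}{2\ln\ln n}}\nm{\Phi(Z_{n})}=\nm{\Sigma}_{op}^{1/2}.
\]
\end{cor}

Finally, consider the assumptions of \cite{God16}:
\begin{itemize}
\item[\textbf{(A1)}] no straight line has probability one;
\item[\textbf{(A2)}] $\sup_{h\in H}\E[\nm{X-h}^{-2}]<\infty$.
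\end{itemize}
Under them, the Hessian $\Gamma_{m}$ of $G$ at $m$ is positive with a bounded inverse, and there is a constant $C_{m}$ such that
\begin{equation}\label{taylor}
\nm{\Phi(h)-\Gamma_{m}(h-m)}\leq C_{m}\nm{h-m}^{2}\qquad\text{for all }h\in H
\end{equation}
\citep{HC,CCG17}.

\begin{cor}\label{correg}
Under \textbf{(A1)} and \textbf{(A2)}, almost surely,
\[
Z_{n}-m=-\Gamma_{m}^{-1}\zeta_{n}+O\left(\frac{(\ln n)^{16}}{n^{2/3}}\right),\qquad\limsup_{n\to\infty}\sqrt{\frac{n}{2\ln\ln n}}\nm{Z_{n}-m}=\nm{\Gamma_{m}^{-1}\Sigma\Gamma_{m}^{-1}}_{op}^{1/2}.
\]
Moreover, $\E\left[\min(\nm{Z_{n}-m},1)^{p}\right]=O(n^{-p/2})$ for all $p\geq1$.
\end{cor}

The last bound is truncated because $X$ need not have any moment, and we do not control $\nm{Z_{n}}$ on the exceptional event of Theorem \ref{theomain}.

\appendix
\section{Appendix}

Besides the bounded differences inequality, we use the following known results.
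\begin{itemize}
\item \emph{Bernstein's inequality} \citep{Pin94}. Suppose that martingale differences in a Hilbert space have norms at most $B$, and that the sum of their conditional second moments is at most $\sigma^{2}$. Then their sum has norm at most $C(\sigma\sqrt{x}+Bx)$ with probability at least $1-2e^{-x}$.
\item \emph{Contraction} \citep{Mau16}. Let $\epsilon_{i},\epsilon_{ik}$ be independent random signs. If real functions $f_{i}$ and vector functions $g_{i}=(g_{ik})_{k}$ satisfy $|f_{i}(x)-f_{i}(x')|\leq\nm{g_{i}(x)-g_{i}(x')}$, then $\E\sup_{x}\sum_{i}\epsilon_{i}f_{i}(x)\leq\sqrt{2}\,\E\sup_{x}\sum_{i,k}\epsilon_{ik}g_{ik}(x)$.
\item \emph{Embedding} \citep{Sch38}. There is a map $\iota$ from $H$ to a Hilbert space such that $\iota(0)=0$ and $\nm{\iota(x)-\iota(x')}^{2}=\nm{x-x'}$.
\end{itemize}
We also use, for $w\neq0$, the elementary bound
\begin{equation}\label{angle}
\nm{\frac{w}{\nm{w}}-\frac{w'}{\nm{w'}}}\leq\frac{2\nm{w-w'}}{\nm{w}},
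\end{equation}
which remains true for $w'=0$ if $w'/\nm{w'}$ is replaced by any mark.

\subsection{Proofs of Sections \ref{secdef} and \ref{secalgo}}

\begin{proof}[Proof of Lemma \ref{lemcoco}]
Write $U=U(x,a)$, $U'=U(x',a)$, $r=\nm{x-a}$ and $r'=\nm{x'-a}$, so that $x-x'=rU-r'U'$. If $r>0$, then $\nm{U}=1\geq\nm{U'}$, hence $\scal{U-U',U}\geq\nm{U-U'}^{2}/2$. With the symmetric inequality, we get
\[
\scal{U-U',x-x'}\geq\frac{r+r'}{2}\nm{U-U'}^{2}\geq\frac{\nm{x-x'}}{2}\nm{U-U'}^{2}.
\]
If the locations coincide, then $U-U'$ is either $0$ or the difference of the marks, which has norm at most $2$. We then take $e$ in the direction of this difference.
\end{proof}

In the setting of Proposition \ref{propmove}, we have $\nm{V}\leq3$, $\nm{\E[W(X)]}\leq1/2$ and, for every marked point $z$,
\begin{equation}\label{var}
\E\nm{V(z,X)-\Psi(z)}^{2}\leq2\left(v+\nm{\Psi(z)}\right).
\end{equation}
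This is clear for $\Start$. For $\Move$ it follows from Lemma \ref{lemcoco}, since $\Phi(z)-\Phi(x)=\Psi(z)+y$. Since $\varepsilon\geq1/s\geq e^{-\ell}$, taking $C_{0}$ large makes each of the finitely many quantities $e^{-cL}$ below smaller than any required fixed power of $c_{0}\alpha e^{-\ell}$. We use this without further comment.

\begin{proof}[Proof of Lemma \ref{lemsgd}]
Let $\xi=\xi(a,h)$ and $\kappa=\max(1,\nm{\xi}/v)$. Mark $p=a+h\xi$ so that $\Psi(p)=-\xi$; in particular $\nm{\xi}\leq3/2$. The variables $N_{t}=V(p,X_{t+1})+\xi$ are independent and centered, with $\nm{N_{t}}\leq5$ and, by (\ref{var}), $\E\nm{N_{t}}^{2}\leq4v\kappa$.

Write $\xi_{t}-\xi=d_{t}e_{t}$ with $d_{t}\geq0$ and $\nm{e_{t}}=1$, and let $\Delta_{t}=U(a+h\xi_{t},X_{t+1})-U(p,X_{t+1})$. Then
\[
\xi_{t+1}-\xi=d_{t}e_{t}-\gamma\left(d_{t}e_{t}+\Delta_{t}+N_{t}\right).
\]
Suppose that $d_{t}\geq\alpha/4$. Lemma \ref{lemcoco} gives $\scal{\Delta_{t},e_{t}}\geq\nm{\Delta_{t}}^{2}/2$. Using $\nm{de-w}\leq d-\scal{w,e}+\nm{w}^{2}/(2d)$ and $\gamma\leq\alpha/24$, we obtain
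\begin{align*}
d_{t+1}&\leq(1-\gamma)d_{t}-\frac{\gamma}{2}\nm{\Delta_{t}}^{2}-\gamma\scal{N_{t},e_{t}}+\frac{3\gamma^{2}}{2d_{t}}\left(d_{t}^{2}+\nm{\Delta_{t}}^{2}+\nm{N_{t}}^{2}\right)\\
&\leq\left(1-\frac{\gamma}{2}\right)d_{t}+\gamma Y_{t},\qquad\text{where }Y_{t}:=-\scal{N_{t},e_{t}}+\frac{6\gamma}{\alpha}\nm{N_{t}}^{2}.
\end{align*}
Suppose instead that $d_{t}<\alpha/4$. Since $\nm{\xi_{t}}\leq3$ by induction, we have $d_{t+1}\leq d_{t}+6\gamma\leq\alpha/2$. We also have $(1-\gamma/2)^{T}d_{0}\leq\alpha/2$. Iterating from the last time before $T$ at which $d_{t}<\alpha/4$, or from $0$ if there is none, gives
\[
d_{T}\leq\frac{\alpha}{2}+\max_{0\leq k\leq T}\ \gamma\sum_{t=k}^{T-1}\left(1-\frac{\gamma}{2}\right)^{T-1-t}Y_{t}.
\]
Here $|Y_{t}|\leq3\nm{N_{t}}$, and the conditional mean of $Y_{t}$ is at most $24\gamma v\kappa/\alpha$. By Bernstein's inequality and a union bound on $k$, with probability at least $1-2Te^{-L}$ the maximum is at most
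\[
\frac{48\gamma v\kappa}{\alpha}+C\sqrt{\gamma v\kappa L}+C\gamma L\leq C\sqrt{c_{0}}\,\alpha\kappa .
\]
This is at most $\alpha\kappa/2$ when $c_{0}$ is small.
\end{proof}

Let $\varphi(a,h)=\nm{\xi(a,h)}$, and let $M_{\theta}$ be the set of points at which $F$ has a subgradient of norm at most $\theta$. This set is closed, by weak compactness of balls, and it is not empty, by \textbf{(P2)}.

\begin{lem}\label{lemprox}
Let $a\in H$.
\begin{enumerate}
\item For all $\theta\geq0$ and $h>0$, $\varphi(a,h)\leq\theta+\dist(a,M_{\theta})/h$.
\item $\varphi(a,h)$ is nonincreasing in $h$, and $h\varphi(a,h)$ is nondecreasing.
\item Suppose that $\Prob(r^{-}<\nm{X-a}<r^{+})\leq\alpha$. If $0<h\leq h'<\infty$, $h\geq r^{-}/\alpha^{2}$ and $h'\leq\alpha r^{+}$, then $\varphi(a,h)\leq\varphi(a,h')+8\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi=\xi(a,h)$ and $\xi'=\xi(a,h')$, with norms $\varphi$ and $\varphi'$.

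1. Let $g\in\partial F(z)$ and $w=(a-z)/h$. Monotonicity of $\partial F$ gives $\scal{-\xi-g,w+\xi}\geq0$. So $-\xi$ lies in the ball with diameter $[g,w]$, and $\varphi\leq\nm{g}+\nm{w}$.

2. Monotonicity gives $\scal{\xi-\xi',h\xi-h'\xi'}\leq0$. By the Cauchy-Schwarz inequality, $(\varphi-\varphi')(h\varphi-h'\varphi')\leq0$, which implies both claims.

3. We may suppose that $\varphi\geq\alpha$. Mark $p=a+h\xi$ so that $\Psi(p)=-\xi$, and give any mark to $p'=a+h'\xi$. The operator $w\mapsto w+\partial F(a+h'w)$ is $1$-strongly monotone and $\xi'$ is its zero. Hence
\[
\nm{\xi-\xi'}\leq\nm{\xi+\Psi(p')}\leq\E\nm{U(p',X)-U(p,X)}.
\]
We apply (\ref{angle}). If $\nm{X-a}\leq r^{-}$, both vectors in the last norm are within $2r^{-}/(h\varphi)\leq2\alpha$ of $\xi/\varphi$. If $\nm{X-a}\geq r^{+}$, both are within $2h'\varphi/r^{+}\leq3\alpha$ of $U(a,X)$. The remaining event contributes at most $2\alpha$.
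\end{proof}

\begin{lem}\label{lempivot}
Let $\nu$ be a law on $H$. Say that $a$ is bad if there are $z$ and $h>0$ such that $\nu(\B(z,h))>2/3$ and $\nm{a-z}>5h$. Then the bad points have $\nu$-probability at most $1/3$.
\end{lem}

\begin{proof}
Among the balls of positive radius and probability larger than $2/3$, choose a sequence $B_{k}$ whose radii tend to the infimum. Let $a$ be bad, with $z$ and $h$ as in the statement. For large $k$, the ball $B_{k}$ has radius at most $2h$ and meets $\B(z,h)$. It is then contained in $\B(z,5h)$, so $a\notin B_{k}$. Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmove}]
The claims on memory and operations are clear from the description. The procedure reads at most $7L^{2}T\leq CL^{8}v/(c_{0}\varepsilon^{2})$ observations, which is at most $s$ when $C_{1}$ is large.

\medskip
\textbf{Step 1: The good event.} Call a pivot \emph{good} if it is not bad for the law $\mu$ conditioned on the current ball. Call a draw in the bisection \emph{good} if each of the two open annuli that it determines has at most $3/4$ of the probability of the current annulus. Given the past and the success of the draw, these events have probabilities at least $2/3$ and $1/2$. Therefore, outside an event of probability at most $CL^{2}Te^{-cL}\leq e^{-2\ell}/2$:
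\begin{itemize}
\item every call to $\Prox$ satisfies the bound of Lemma \ref{lemsgd};
\item no draw from a set of probability larger than $\alpha$ fails;
\item every bisection with $L$ successful draws contains at least $L/4$ good ones, and if $L$ pivots are drawn, at least $L/4$ of them are good.
\end{itemize}
We work on this event. Each bisection then ends with an annulus of probability at most $\alpha$. Moreover, since $v\geq4\varepsilon$, the result $\hat\xi$ of any call $\Prox(a,h)$ satisfies
\begin{equation}\label{acc}
\|\hat\xi-\xi(a,h)\|\leq\alpha\qquad\text{as soon as}\qquad\min\big(\|\hat\xi\|,\varphi(a,h)\big)\leq3\varepsilon .
\end{equation}
Indeed, $\varphi(a,h)>v$ would imply $\|\hat\xi\|\geq v-\alpha>3\varepsilon$.

\medskip
\textbf{Step 2: A descent.} Say that $(z,h)$ is \emph{$\theta$-valid} if $\B(z,\alpha h)$ meets $M_{\theta}$. In this case Lemma \ref{lemprox} gives $\varphi(z,h/32)\leq\theta+32\alpha$. If this is at most $2\varepsilon$, then by (\ref{acc}) one update of $\Descend$ produces a $(\theta+32\alpha)$-valid pair, and moves $z$ by at most $3\varepsilon h/32$. Consequently, if $\theta+32L\alpha\leq2\varepsilon$, the pair $(z',h')=\Descend(z,h)$ is $(\theta+32L\alpha)$-valid, and
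\begin{equation}\label{desc}
\nm{z'-z}\leq\frac{\varepsilon h}{10},\qquad h'=32^{-L}h\leq\frac{\alpha h}{24}.
\end{equation}
Note also that $(32L+1)\alpha\leq\beta$.

\medskip
\textbf{Step 3: A round.} Consider a round with threshold $\theta$, so that $\varepsilon\leq\theta\leq2\varepsilon-3\beta$. Suppose that it is the first one, or that it starts from a $\theta$-valid pair $(z,h)$. We claim that one of the following holds:
\begin{itemize}
\item[(a)] the procedure stops at a point of $M_{3\varepsilon}$;
\item[(b)] the round produces a $(\theta+3\beta)$-valid pair $(\tilde z,\tilde h)$ such that $\B(\tilde z,\tilde h)\subset\B(z,h)$ and $\nm{a-\tilde z}>5\tilde h$.
\end{itemize}

If the pivot draw fails, then $\mu(\B(z,h))\leq\alpha$. Let $p\in\B(z,\alpha h)$ be marked with $\nm{\Psi(p)}\leq\theta$. By (\ref{angle}), $\nm{\Psi(z)-\Psi(p)}\leq4\alpha$ for any mark of $z$, and (a) holds.

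If the round ends after its first descent, (b) follows from Step 2.

Otherwise the bisection is run. Except in the first round, we have $\nm{a-z'}\leq5h'$, so $a$ is within $6h'\leq\alpha h/4$ of $M_{\theta+32L\alpha}$. Lemma \ref{lemprox} then gives $\varphi(a,h/4)\leq\theta+\beta$. In the first round, the same lemma shows that $\varphi(a,\cdot)$ tends to $0$ at infinity, and we put $\varphi(a,\infty)=0$. By (\ref{acc}), throughout the bisection,
\[
\varphi(a,\alpha r^{+})\leq\theta+\beta+\alpha,\qquad\text{and}\qquad\varphi(a,\alpha r^{-})\geq\varepsilon\ \text{ if }r^{-}>0 .
\]
If $r^{-}=0$ at the end, the third part of Lemma \ref{lemprox} shows that $\varphi(a,\cdot)\leq\theta+\beta+9\alpha$ near $0$. The corresponding proximal points tend to $a$ and belong to the closed set $M_{2\varepsilon}$, so (a) holds.

If $r^{-}>0$, let $h_{1}=\min(\alpha r^{+},r^{-}/\alpha^{2})$. By the same lemma, $\varphi(a,\cdot)\leq\theta+\beta+9\alpha\leq\theta+2\beta-\alpha$ on $[h_{1},\infty)$. Since $\alpha r^{-}<h_{1}\leq2^{L}\alpha r^{-}$, the change of scale stops with
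\[
\|\hat\xi\|\leq\theta+2\beta,\qquad h^{\circ}\leq2h_{1}\leq h/2 .
\]
The value $h^{\circ}/2$ either equals $\alpha r^{-}$ or has been rejected, so $\varphi(a,h^{\circ}/2)\geq\varepsilon$. The second part of Lemma \ref{lemprox} gives $\varphi(a,h^{\circ})\geq\varepsilon/2$, hence $\|\hat\xi\|\geq\varepsilon/3$. The pair $(a+h^{\circ}\hat\xi,h^{\circ})$ is $(\theta+2\beta+\alpha)$-valid. By Step 2, the new pair is $(\theta+3\beta)$-valid, and
\[
5\tilde h<\frac{\varepsilon h^{\circ}}{5}\leq\nm{\tilde z-a}\leq3\varepsilon h^{\circ}\leq\frac{3h}{8}.
\]
When $h<\infty$, we also have $\nm{a-z}\leq\varepsilon h/10+5h'\leq h/8$ and $\tilde h\leq h/8$. The inclusion of the balls follows, and (b) holds.

\medskip
\textbf{Step 4: The end of the rounds.} By induction, Step 3 applies to every round. In case (b), a good pivot implies $\mu(\B(\tilde z,\tilde h))\leq\frac23\mu(\B(z,h))$. So if round $L$ is completed, the last pair is $2\varepsilon$-valid and its ball has probability at most $(2/3)^{L/4}\leq\alpha$. The argument used for a failed pivot draw then applies. In all cases we stop at a point $z\in M_{3\varepsilon}$.

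\medskip
\textbf{Step 5: The mark.} Let $u^{*}$ be a mark for which $\nm{\Psi(z)}\leq3\varepsilon$, and let $u$ be the chosen mark. Let $w=\mu(\{z\})$, and let $\hat w$ be the frequency of $z$ among the last $T$ observations. By (\ref{var}) and Bernstein's inequality, outside an event of probability at most $e^{-2\ell}/2$, the average of $V(z,X_{t})$ with mark $u^{*}$ has norm at most $4\varepsilon$, and either $w\leq\varepsilon$ or $\hat w\geq w/2$.

Replacing $u^{*}$ by $u$ adds $\hat w(u-u^{*})$ to the average and does not increase its norm, so $\hat w\nm{u-u^{*}}\leq8\varepsilon$. The same replacement adds $w(u-u^{*})$ to $\Psi(z)$, and this vector has norm at most $16\varepsilon$. The output therefore satisfies $\nm{\Psi(x')}\leq19\varepsilon$, which is the announced bound.
\end{proof}

\subsection{Proofs of Section \ref{secmain}}

\begin{lem}\label{lemrad}
Let $a_{1},\dots,a_{n}\in H$, $n\geq2$, $\ell\geq\ln n$, and let $\epsilon_{1},\dots,\epsilon_{n}$ be independent random signs. Put $f_{x}=U(x,\cdot)-U(m,\cdot)$ and $Q(x)=\sum_{i}\nm{f_{x}(a_{i})}^{2}$. With probability at least $1-e^{-2\ell}/4$, all marked points $x$ satisfy
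\[
\Big\|\sum_{i=1}^{n}\epsilon_{i}f_{x}(a_{i})\Big\|\leq C\sqrt{\ell\,(1+Q(x))}.
\]
\end{lem}

\begin{proof}
\textbf{Step 1: Reduction to few scales.} Let $k_{0}=\lceil\log_{2}(4n)\rceil$. For each $j$, let $\mathcal{R}_{j}$ consist of the number $1$ and of the numbers $2^{k}\nm{a_{i}-a_{j}}$ with $a_{i}\neq a_{j}$ and $|k|\leq k_{0}$. For $r\in\mathcal{R}_{j}$, define the cell
\[
\mathcal{C}_{j,r}=\left\{x:\ r\leq\nm{x-a_{j}}\leq2r,\ \min_{i}\nm{x-a_{i}}\geq r/2\right\}.
\]
Let $x$ be distinct from all the $a_{i}$, and let $a_{j}$ be the nearest of them. If $\nm{x-a_{j}}$ belongs to $\Omega_{j}=\bigcup_{r\in\mathcal{R}_{j}}[r,2r]$, then $x$ is in a cell. Otherwise, slide $x$ along the ray from $a_{j}$ until its distance to $a_{j}$ reaches the nearest point of $\Omega_{j}$.

For each $i$, the ratio $\nm{a_{i}-a_{j}}/\nm{x-a_{j}}$ stays at most $2^{-k_{0}}$, or stays at least $2^{k_{0}}$, during this motion. So the final point is in a cell, and by (\ref{angle}) each $U(x,a_{i})$ changes by at most $4\cdot2^{-k_{0}}\leq1/n$. The random sum and $\sqrt{Q(x)}$ thus change by at most $1$.

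It is therefore enough to consider the points of the cells and the marked points located at some $a_{j}$. Since $Q\leq4n$, it is also enough to prove the bound $C\sqrt{\ell\Lambda}$ on $\{Q\leq\Lambda\}$ for each power of two $\Lambda\in[1,8n]$.

\medskip
\textbf{Step 2: The tube.} Fix $\Lambda$, $j$ and $r$, and let $\mathcal{K}=\mathcal{C}_{j,r}\cap\{Q\leq\Lambda\}$. Put $d_{i}=\nm{a_{i}-a_{j}}+2r$, so that $d_{i}/9\leq\nm{x-a_{i}}\leq d_{i}$ on the cell. Define $\rho>0$ by
\[
\rho^{2}\sum_{i}d_{i}^{-2}=\Lambda ,
\]
and note that $\rho\geq2r/\sqrt{n}$. We claim that $\mathcal{K}$ is a union of at most $C\sqrt{n}$ pieces of diameter at most $C\rho$.

This is clear if $\mathcal{K}$ has diameter at most $16\rho$. Otherwise, choose $x,x'\in\mathcal{K}$ whose distance is at least half the diameter, and let $x''\in\mathcal{K}$. Let $\omega_{i}$ be the larger of the distances from $U(x,a_{i})$ to $U(x',a_{i})$ and to $U(x'',a_{i})$. Since $\sum_{i}\omega_{i}^{2}\leq8\Lambda$, some index satisfies $\omega_{i}d_{i}\leq3\rho$. Then $x'$ and $x''$ are within $3\rho$ of the line through $a_{i}$ and $x$. With $e=U(x,a_{i})$, we can write
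\[
x'-x=\lambda'e+p',\qquad x''-x=\lambda''e+p'',
\]
where $p'$ and $p''$ are orthogonal to $e$ and have norms at most $3\rho$. Here $|\lambda'|\geq\nm{x'-x}/2$ and $|\lambda''|\leq2\nm{x'-x}$. Hence $x''$ is within $15\rho$ of $x+(\lambda''/\lambda')(x'-x)$. This point lies on the fixed segment $\{x+\lambda(x'-x):|\lambda|\leq4\}$, whose length is at most $32r\leq16\rho\sqrt{n}$. The claim follows.

\medskip
\textbf{Step 3: One piece.} Let $P$ be a piece with diameter $D>0$, so that $D\leq\min(C\rho,4r)$, and fix $x_{0}\in P$. For $x=x_{0}+w\in P$ and a unit vector $e$, put $b_{i}=x_{0}-a_{i}$ and
\[
p_{i}=\frac{D}{d_{i}}\frac{\scal{b_{i}+w,e}}{\nm{b_{i}}},\qquad q_{i}=\frac{2\scal{b_{i},w}+\nm{w}^{2}}{\nm{b_{i}}^{2}},\qquad t_{i}=\frac{\scal{w,e}}{\nm{b_{i}}}.
\]
Then
\[
\scal{U(x,a_{i})-U(x_{0},a_{i}),e}=\frac{d_{i}}{D}\,p_{i}\left((1+q_{i})^{-1/2}-1\right)+t_{i}.
\]
Since $|p_{i}|,|q_{i}|\leq CD/d_{i}$ and $1+q_{i}\geq1/81$, the right-hand side is a $C$-Lipschitz function of $(p_{i},q_{i},t_{i})$. Using $D\leq18\nm{b_{i}}$, we have
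\[
\E\sup_{x}\Big|\sum_{i}\epsilon_{i}q_{i}\Big|\leq2D\,\E\Big\|\sum_{i}\frac{\epsilon_{i}b_{i}}{\nm{b_{i}}^{2}}\Big\|+D^{2}\,\E\Big|\sum_{i}\frac{\epsilon_{i}}{\nm{b_{i}}^{2}}\Big|\leq CD\Big(\sum_{i}d_{i}^{-2}\Big)^{1/2}\leq C\sqrt{\Lambda}.
\]
The same computation, with a supremum over $(x,e)$, applies to $p_{i}$ and $t_{i}$. By contraction, the variable
\[
\sup_{x\in P}\Big\|\sum_{i}\epsilon_{i}\left(U(x,a_{i})-U(x_{0},a_{i})\right)\Big\|
\]
has expectation at most $C\sqrt{\Lambda}$. By (\ref{angle}), changing $\epsilon_{i}$ changes it by at most $C\rho/d_{i}$. The bounded differences inequality shows that, for $\lambda\geq1$, it exceeds $C\sqrt{\Lambda\lambda}$ with probability at most $e^{-\lambda}$. The same tail bound holds for $\|\sum_{i}\epsilon_{i}f_{x_{0}}(a_{i})\|$, since $Q(x_{0})\leq\Lambda$. This also settles the pieces reduced to a point.

\medskip
\textbf{Step 4: Marks and conclusion.} Consider the marked points of $\{Q\leq\Lambda\}$ located at $a_{j}$, and fix one of them, $x_{0}$, with mark $u_{0}$. Let $k$ be the number of indices such that $a_{i}=a_{j}$. Any other mark $u$ in this set satisfies $k\nm{u-u_{0}}^{2}\leq4\Lambda$. Its random sum differs from that of $x_{0}$ by $(u-u_{0})\sum_{i:a_{i}=a_{j}}\epsilon_{i}$, so the tail bound of Step 3 holds again.

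The total number of sets considered is polynomial in $n$. A union bound with $\lambda=C\ell$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propunif}]
Let $D(x)=\Phi_{n}(x)-\zeta_{n}$, and let $D'(x)$ be the same quantity for an independent sample $X_{1}',\dots,X_{n}'$. Exchanging $X_{i}$ and $X_{i}'$ according to random signs preserves the joint law. We apply Lemma \ref{lemrad} to each of the two samples before the exchange. With probability at least $1-e^{-2\ell}/2$, for all $x$,
\[
n^{2}\nm{D(x)-D'(x)}^{2}\leq C\ell\Big(1+\sum_{i}\left(\nm{f_{x}(X_{i})}^{2}+\nm{f_{x}(X_{i}')}^{2}\right)\Big).
\]
By Lemma \ref{lemcoco}, the sum is at most $2n(\nm{D(x)}+\nm{D'(x)})$. Writing $\nm{D}\leq\nm{D'}+\nm{D-D'}$ and solving the quadratic inequality, we get
\begin{equation}\label{ghost}
\nm{D(x)-D'(x)}\leq C\left(\sqrt{\frac{\ell\nm{D'(x)}}{n}}+\frac{\ell}{n}\right)\qquad\text{for all }x.
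\end{equation}
Suppose that some $x$, chosen from the first sample, violates the inequality of the proposition. By Lemma \ref{lemcoco} and Chebyshev's inequality, with conditional probability at least $1/2$,
\[
\nm{D'(x)-\Phi(x)}\leq2\sqrt{\nm{\Phi(x)}/n},\qquad\text{and hence}\qquad\nm{D'(x)}\leq2\nm{\Phi(x)}+1/n .
\]
If the constant in the proposition is large enough, this contradicts (\ref{ghost}). A violation therefore has probability at most $e^{-2\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
Let $\tau=\ell^{4}n^{-1/3}$, so that the announced bound is $C\tau^{2}$. Both quantities in the theorem are at most $2$. We may thus suppose that $\tau$ is smaller than a suitable constant, and in particular that $n$ is large.

The point $x_{j-1}$ and the vector $y_{j}=-A_{j-1}/n_{j}$ depend only on the observations that precede $I_{j}$. So, with probability at least $1-CJe^{-2\ell}\geq1-e^{-\ell}$, the following hold together:
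\begin{itemize}
\item the conclusion of Proposition \ref{propmove}, for each call in which its condition is met;
\item the conclusion of Proposition \ref{propunif}, at the sample sizes $n_{0},\dots,n_{J}$ and $n$;
\item the following consequences of Bernstein's inequality and of $\sqrt{\ell/b}\leq C\tau$:
\begin{equation}\label{hoef}
\nm{\zeta_{2b}}\leq C\tau,\quad\nm{A_{j}}\leq s_{j}\left(\nm{\Phi(x_{j-1})}+C\tau\right),\quad\Big\|\sum_{n_{J}<i\leq n}U(x_{J},X_{i})\Big\|\leq b\left(\nm{\Phi(x_{J})}+C\tau\right).
\end{equation}
\end{itemize}

\textbf{Step 1: A rough bound.} Let $P_{j}=\tau+\max_{i\leq j}\nm{\Phi(x_{i})}$ and $\delta_{j}=\Phi(x_{j})-\Phi(x_{j-1})-y_{j}$. The guarantee for $\Start$ gives $P_{1}\leq C\tau$. For $j\geq2$, (\ref{blocks}) and (\ref{hoef}) give $\nm{y_{j}}\leq Cs_{j}P_{j-1}/n$. As long as $P_{j-1}$ is smaller than a suitable constant, Proposition \ref{propmove} applies and gives $\nm{\delta_{j}}\leq C(\nm{y_{j}}+\ell^{8}/s_{j})$. Thus
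\[
P_{j}\leq\left(1+\frac{Cs_{j}}{n}\right)P_{j-1}+\frac{C\ell^{8}}{s_{j}}.
\]
We have $\sum_{j}s_{j}\leq n$ and $\sum_{j\geq2}\ell^{8}/s_{j}\leq C\tau^{2}$. Since $\tau$ is small, an induction shows that the condition of Proposition \ref{propmove} is always met, and that $P_{J}\leq C\tau$.

\medskip
\textbf{Step 2: The errors of the moves.} We now know that $\nm{y_{j}}/s_{j}\leq C\tau/n$. Proposition \ref{propmove} and (\ref{blocks}) give
\[
\sum_{j=2}^{J}\nm{\delta_{j}}\leq CJ\ell^{4}\sqrt{\frac{\tau}{n}}+\frac{C\ell^{8}}{b}\leq C\tau^{2}.
\]

\textbf{Step 3: Telescoping.} Let $B_{j}=n_{j}\Phi_{n_{j}}(x_{j})-A_{j}$. Since $x_{1}=x_{0}$, we have $B_{1}=2b\,\Phi_{2b}(x_{0})$. By Proposition \ref{propunif} and (\ref{hoef}), $\nm{B_{1}}\leq Cb\tau$. For $j\geq2$, the definition of $A_{j}$ gives $A_{j}+n_{j-1}\Phi_{n_{j-1}}(x_{j-1})=n_{j}\Phi_{n_{j}}(x_{j-1})$, and therefore
\[
B_{j}-B_{j-1}=n_{j}\left(\Phi_{n_{j}}(x_{j})-\Phi_{n_{j}}(x_{j-1})-y_{j}\right).
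\]
We apply Proposition \ref{propunif} at $x_{j}$ and at $x_{j-1}$. The term $\zeta_{n_{j}}$ cancels, and
\[
\nm{B_{j}-B_{j-1}}\leq n\nm{\delta_{j}}+C\sqrt{n\ell\tau}+C\ell .
\]
Summing gives $\nm{B_{J}}\leq Cn\tau^{2}$. Since $s_{J}=b$, (\ref{hoef}) yields
\[
n\nm{\Phi_{n}(Z_{n})}\leq\nm{B_{J}}+\nm{A_{J}}+Cb\tau\leq Cn\tau^{2}.
\]
The second inequality of the theorem follows from the first one, from Proposition \ref{propunif} and from $\nm{\Phi(Z_{n})}\leq C\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplower}]
Let $A$ be a large constant. Put $k=\lfloor n/(3Ar)\rfloor$, $a=n/(3k)$ and $s=\lfloor n/(100a)\rfloor$. If the constant $c$ in the statement is small, then $n$ is large, $Ar\leq a\leq2Ar$ and $\sqrt{s}\geq a$.

Let $\omega_{1},\dots,\omega_{k}$ be independent uniform bits. Independently of them, each observation receives the label \emph{left} or \emph{right} with probability $1/3$ each, or a \emph{central} label $j\in\{1,\dots,k\}$ with probability $1/(3k)$ each. Its value is respectively $0$, $2k+2$ or $2j+\omega_{j}$. Given $\omega$, the observations are independent and have the same law.

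Let $\mathcal{G}$ be generated by the random bits of the algorithm and by all the labels, except that left and right are not distinguished among the last $s$ observations. Consider the following event $E\in\mathcal{G}$:
\begin{itemize}
\item each central label occurs between $a/2$ and $2a$ times;
\item left and right each occur at most $0.4n$ times among the first $n-s$ observations;
\item at least $s/2$ of the last $s$ labels are not central.
\end{itemize}
Since $a\geq A\ln n$, we have $\Prob(E)\geq0.99$. Let $N$ be the label of the order statistic of rank $\lceil n/2\rceil$. It is central on $E$.

Given $\mathcal{G}$, on $E$, the number of left labels among the last $s$ observations is binomial with parameter $1/2$. Its point masses are at most $C/\sqrt{s}$, and it lies in an interval of length $10\sqrt{s}$ with probability at least $0.99$. It follows first that
\[
\Prob(N=j\,|\,\mathcal{G})\leq Ca/\sqrt{s}\qquad\text{for all }j.
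\]
Second, the conditional probability that the label changes within $2r$ ranks of $\lceil n/2\rceil$ is at most $0.01+Cr/a\leq0.02$. When it does not change, the only $(r/n)$-median is $2N+\omega_{N}$.

Let $\mathcal{T}$ be the set of central labels seen among the last $s$ observations. Since $N$ is a symmetric function of the labels, $\Prob(E,\,N\in\mathcal{T})\leq2as/n\leq0.02$. So, with probability at least $0.85$, the event $E$ holds, $N\notin\mathcal{T}$, and the output determines $\omega_{N}$ correctly.

Now fix $\mathcal{G}$. The memory state $\mathcal{M}$ after $n-s$ observations is a function of $\omega$. For $j\notin\mathcal{T}$, let $\mathcal{I}_{j}$ be the mutual information, in bits, between $\omega_{j}$ and $(\mathcal{M},\omega_{\mathcal{T}})$. By independence of the bits, $\sum_{j\notin\mathcal{T}}\mathcal{I}_{j}\leq S$. The output is a function of $(\mathcal{M},\omega_{\mathcal{T}})$ and of the remaining labels, which determine $N$ and are independent of $\omega$. By Pinsker's inequality, any guess of $\omega_{j}$ from these data is right with probability at most $1/2+\sqrt{\mathcal{I}_{j}}$. The Cauchy-Schwarz inequality then gives
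\[
0.85\leq\frac12+\sqrt{\frac{CaS}{\sqrt{s}}}.
\]
Hence $S\geq c\sqrt{s}/a\geq c\sqrt{n/r^{3}}$.
\end{proof}

\subsection{Proofs of Section \ref{secequiv}}

\begin{proof}[Proof of Lemma \ref{lemstab}]
We may suppose that $m=0$ and that $\kappa:=\eta(t\sqrt{n}+R)/r$ is smaller than a suitable constant. Note that $\kappa\geq\eta\sqrt{n}\geq n^{-1/2}$. Let $\psi(z,x)=\nm{z-x}-\nm{x}$, $B=\B(0,2t)$ and $D=\sup_{B}|G_{n}-G|$.

\medskip
\textbf{Step 1: $\E[D]\leq Ct/\sqrt{n}$.} By symmetrization, and since $\psi(0,\cdot)=0$, it is enough to bound $\E\sup_{z\in B}\sum_{i}\epsilon_{i}\psi(z,X_{i})$ by $Ct\sqrt{n}$ for fixed $X_{i}$. If $\nm{X_{i}}\leq4t$, write $\psi(z,X_{i})=\nm{z}-2\scal{\iota(z),\iota(X_{i})}$. These indices contribute at most $2t\sqrt{n}+2\sqrt{2t}\sqrt{4tn}$. If $\nm{X_{i}}>4t$, then $\nm{z-X_{i}}\geq\nm{X_{i}}/2$ on $B$. So $\psi(z,X_{i})$ is a $1$-Lipschitz function of $(\nm{z}^{2}-2\scal{z,X_{i}})/\nm{X_{i}}$, and by contraction these indices contribute at most $Ct\sqrt{n}$.

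\medskip
\textbf{Step 2: A flat direction has a large variance.} Let $E$ be the event of the lemma, intersected with the event that at least $n/4$ observations lie in $\B(0,R)$. The latter fails with probability at most $e^{-n/8}\leq C\kappa$. On $E$, put
\[
z=m_{n},\qquad e=\frac{Z-z}{\nm{Z-z}},\qquad z'=z+re,\qquad f_{i}=\frac{\psi(z',X_{i})-\psi(z,X_{i})}{r}.
\]
Let $g_{i}(\lambda)$ be the right derivative of $\lambda\mapsto\nm{z+\lambda e-X_{i}}$ on $[0,r)$. It is nondecreasing, and $f_{i}$ is its mean value. Since $z$ minimizes $G_{n}$ and $Z$ is an $\eta$-median, $n^{-1}\sum_{i}g_{i}$ takes its values in $[0,\eta]$. Hence $\bar f=n^{-1}\sum_{i}f_{i}$ belongs to $[0,\eta]$, and the total increments of the $g_{i}$ sum to at most $n\eta$.

Suppose that $\nm{X_{i}}\leq R$ and $|f_{i}|\leq1/2$. Either the increment of $g_{i}$ is at least $1/4$, or $|g_{i}|\leq3/4$ on $[0,r)$. In the second case,
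\[
g_{i}'(\lambda)=\frac{1-g_{i}(\lambda)^{2}}{\nm{z+\lambda e-X_{i}}}\geq\frac{7}{16(R+2t)}.
\]
In both cases the increment is at least $r/(4R+8t)$. So there are at most $8\kappa n\leq n/8$ such indices. At least $n/8$ indices therefore satisfy $|f_{i}|>1/2$. Since $\eta\leq1/4$,
\begin{equation}\label{varlow}
\sum_{i}(f_{i}-\bar f)^{2}\geq n/128 .
\end{equation}

\textbf{Step 3: Resampling.} Outside $E$, let $z=z'$ be a minimizer of $G_{n}$ on $B$. Let $\chi_{i}$ be independent Bernoulli variables with parameter $p\in[1/n,1/2]$, and replace $X_{i}$ by an independent copy when $\chi_{i}=1$. Given the original sample and $\chi$, the expectation of the resampled version of $nG_{n}$ is
\[
S(\cdot)=nG_{n}(\cdot)+\sum_{i}\chi_{i}\left(G(\cdot)-\psi(\cdot,X_{i})\right).
\]
The minimum over $B$ has the same law before and after resampling. Therefore $\E[nG_{n}(z)]\leq\E[\min(S(z),S(z'))]$, which gives
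\begin{equation}\label{resample}
\E\left[(S(z)-S(z'))_{+}\right]\leq\E\left[S(z)-nG_{n}(z)\right]\leq pn\,\E[D].
\end{equation}
On $E$, let $f=(G(z')-G(z))/r$, so that $|f|\leq1$ and $|f-\bar f|\leq2D/r$. Then
\[
\frac{S(z)-S(z')}{r}=Y+pn(\bar f-f)-n\bar f\geq Y-\frac{2pnD}{r}-n\eta,\qquad Y:=\sum_{i}(\chi_{i}-p)(f_{i}-f).
\]
Given the sample, $Y$ is centered, its variance is at least $pn/256$ by (\ref{varlow}), and its fourth moment is at most $C(pn)^{2}$. By H\"older's inequality, the conditional expectation of $Y_{+}$ is at least $c_{1}\sqrt{pn}$, for an absolute constant $c_{1}\in(0,1]$. With (\ref{resample}) and Step 1, we obtain
\[
\Prob(E)\left(c_{1}\sqrt{pn}-n\eta\right)\leq\frac{3pn\,\E[D]}{r}\leq\frac{Cpt\sqrt{n}}{r}.
\]
Take $p=4n\eta^{2}/c_{1}^{2}$. It belongs to $[1/n,1/2]$ because $n\eta\geq1$ and $\kappa$ is small. We get $\Prob(E)\leq C\eta t\sqrt{n}/r\leq C\kappa$.
\end{proof}

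\begin{proof}[Proof of Theorem \ref{theoequiv}]
The inequality follows from Theorem \ref{theomain} and from Lemma \ref{lemstab} with $\eta=C\ell^{8}n^{-2/3}$. For the second claim, take $t=A(t_{n}+R_{n}/\sqrt{n})$ and $r=A(\ln n)^{8}n^{-1/6}t$, where $A$ is a large constant. We have $r\leq t$ for large $n$, and the upper limit of the right-hand side tends to $0$ as $A\to\infty$.
\end{proof}

\subsection{Proofs of Section \ref{secas}}

We use the law of the iterated logarithm in Hilbert spaces \citep[Chapter 8]{LT91}. If $Y_{1},Y_{2},\dots$ are independent, identically distributed, bounded and centered, with covariance operator $\Sigma_{Y}$, then almost surely
\[
\limsup_{n\to\infty}\frac{\nm{Y_{1}+\dots+Y_{n}}}{\sqrt{2n\ln\ln n}}=\nm{\Sigma_{Y}}_{op}^{1/2}.
\]

\begin{proof}[Proof of Corollary \ref{corfree}]
For large $n$, Theorem \ref{theomain} applies with $\ell=K^{2}\leq C(\ln n)^{2}$. Its exceptional probability $e^{-K^{2}}$ is $O(n^{-p})$ for every $p$, and $\nm{\Phi(Z_{n})+\zeta_{n}}\leq2$. This gives the first bound. The other claims on moments follow from the triangle inequality in $L^{p}$, since $(\E\nm{\zeta_{n}}^{p})^{1/p}\leq C_{p}/\sqrt{n}$ and $n\E\nm{\zeta_{n}}^{2}=\tr\Sigma$.

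By the Borel-Cantelli lemma, both inequalities of Theorem \ref{theomain} hold almost surely for all large $n$. It remains to apply the law of the iterated logarithm to $\zeta_{n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{correg}]
The derivative of $G$ along a ray from $m$ is nondecreasing. Together with (\ref{taylor}), this gives a constant $c_{m}>0$ such that
\[
\nm{\Phi(h)}\geq c_{m}\min(\nm{h-m},1)\qquad\text{for all }h\in H.
\]
The moment bound now follows from Corollary \ref{corfree}, which also gives $\nm{Z_{n}-m}^{2}=O(n^{-1}\ln\ln n)$ almost surely. By (\ref{taylor}) and Theorem \ref{theomain}, almost surely,
\[
\Gamma_{m}(Z_{n}-m)=\Phi(Z_{n})+O\left(\frac{\ln\ln n}{n}\right)=-\zeta_{n}+O\left(\frac{(\ln n)^{16}}{n^{2/3}}\right).
\]
The law of the iterated logarithm for $\Gamma_{m}^{-1}\zeta_{n}$ concludes the proof.
\end{proof}

\begin{thebibliography}{}

\bibitem[Allen-Zhu, 2018]{AZ18}
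Allen-Zhu, Z. (2018).
\newblock How to make the gradients small stochastically: even faster convex and nonconvex SGD.
\newblock In {\em Advances in Neural Information Processing Systems 31}.

\bibitem[Bahadur, 1966]{Bah66}
Bahadur, R.~R. (1966).
\newblock A note on quantiles in large samples.
\newblock {\em Ann. Math. Statist.}, 37:577--580.

\bibitem[Cardot et~al., 2017]{CCG17}
Cardot, H., C\'enac, P., and Godichon-Baggioni, A. (2017).
\newblock Online estimation of the geometric median in Hilbert spaces: nonasymptotic confidence balls.
\newblock {\em Ann. Statist.}, 45:591--614.

\bibitem[Cardot et~al., 2013]{HC}
Cardot, H., C\'enac, P., and Zitt, P.-A. (2013).
\newblock Efficient and fast estimation of the geometric median in Hilbert spaces with an averaged stochastic gradient algorithm.
\newblock {\em Bernoulli}, 19:18--43.

\bibitem[Chakraborty and Chaudhuri, 2014]{CC14}
Chakraborty, A. and Chaudhuri, P. (2014).
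\newblock The spatial distribution in infinite dimensional spaces and related quantiles and depths.
\newblock {\em Ann. Statist.}, 42:1203--1231.

\bibitem[Chaudhuri, 1992]{Chaud92}
Chaudhuri, P. (1992).
\newblock Multivariate location estimation using extension of $R$-estimates through $U$-statistics type approach.
\newblock {\em Ann. Statist.}, 20:897--916.

\bibitem[Cohen et~al., 2016]{CLMPS16}
Cohen, M.~B., Lee, Y.~T., Miller, G., Pachocki, J., and Sidford, A. (2016).
\newblock Geometric median in nearly linear time.
\newblock In {\em Proc. 48th ACM Symposium on Theory of Computing}, pages 9--21.

\bibitem[Frostig et~al., 2015]{FGKS15}
Frostig, R., Ge, R., Kakade, S.~M., and Sidford, A. (2015).
\newblock Competing with the empirical risk minimizer in a single pass.
\newblock In {\em Proc. 28th Conference on Learning Theory}.

\bibitem[Godichon-Baggioni, 2016]{God16}
Godichon-Baggioni, A. (2016).
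\newblock Estimating the geometric median in Hilbert spaces with stochastic gradient algorithms: $L^{p}$ and almost sure rates of convergence.
\newblock {\em J. Multivariate Anal.}, 146:209--222. arXiv:1504.02267.

\bibitem[Godichon-Baggioni and Lu, 2023]{GL23}
Godichon-Baggioni, A. and Lu, W. (2023).
\newblock Online stochastic Newton methods for estimating the geometric median and applications.
\newblock arXiv:2304.00770.

\bibitem[Guha and McGregor, 2009]{GM09}
Guha, S. and McGregor, A. (2009).
\newblock Stream order and order statistics: quantile estimation in random-order streams.
\newblock {\em SIAM J. Comput.}, 38:2044--2059.

\bibitem[Haldane, 1948]{Hal48}
Haldane, J. B.~S. (1948).
\newblock Note on the median of a multivariate distribution.
\newblock {\em Biometrika}, 35:414--417.

\bibitem[Johnson and Zhang, 2013]{JZ13}
Johnson, R. and Zhang, T. (2013).
\newblock Accelerating stochastic gradient descent using predictive variance reduction.
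\newblock In {\em Advances in Neural Information Processing Systems 26}.

\bibitem[Kemperman, 1987]{Kem87}
Kemperman, J. H.~B. (1987).
\newblock The median of a finite measure on a Banach space.
\newblock In {\em Statistical Data Analysis Based on the $L_{1}$-Norm and Related Methods}, pages 217--230. North-Holland.

\bibitem[Ledoux and Talagrand, 1991]{LT91}
Ledoux, M. and Talagrand, M. (1991).
\newblock {\em Probability in Banach Spaces}.
\newblock Springer.

\bibitem[Li et~al., 2022]{LMWJ22}
Li, C.~J., Mou, W., Wainwright, M.~J., and Jordan, M.~I. (2022).
\newblock ROOT-SGD: sharp nonasymptotics and asymptotic efficiency in a single algorithm.
\newblock In {\em Proc. 35th Conference on Learning Theory}.

\bibitem[Maurer, 2016]{Mau16}
Maurer, A. (2016).
\newblock A vector-contraction inequality for Rademacher complexities.
\newblock In {\em Algorithmic Learning Theory}, pages 3--17. Springer.

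\bibitem[McGregor and Valiant, 2012]{MV12}
McGregor, A. and Valiant, P. (2012).
\newblock The shifting sands algorithm.
\newblock In {\em Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms}, pages 453--458.

\bibitem[Minsker and Strawn, 2023]{MS23}
Minsker, S. and Strawn, N. (2023).
\newblock The geometric median and applications to robust mean estimation.
\newblock arXiv:2307.03111.

\bibitem[Munro and Paterson, 1980]{MP80}
Munro, J.~I. and Paterson, M.~S. (1980).
\newblock Selection and sorting with limited storage.
\newblock {\em Theoret. Comput. Sci.}, 12:315--323.

\bibitem[Pinelis, 1994]{Pin94}
Pinelis, I. (1994).
\newblock Optimum bounds for the distributions of martingales in Banach spaces.
\newblock {\em Ann. Probab.}, 22:1679--1706.

\bibitem[Rockafellar, 1976]{Roc76}
Rockafellar, R.~T. (1976).
\newblock Monotone operators and the proximal point algorithm.
\newblock {\em SIAM J. Control Optim.}, 14:877--898.

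\bibitem[Romon, 2022]{Rom22}
Romon, G. (2022).
\newblock Statistical properties of approximate geometric quantiles in infinite-dimensional Banach spaces.
\newblock arXiv preprint.

\bibitem[Schoenberg, 1938]{Sch38}
Schoenberg, I.~J. (1938).
\newblock Metric spaces and positive definite functions.
\newblock {\em Trans. Amer. Math. Soc.}, 44:522--536.

\bibitem[Vardi and Zhang, 2000]{VZ00}
Vardi, Y. and Zhang, C.-H. (2000).
\newblock The multivariate $L_{1}$-median and associated data depth.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 97:1423--1426.

\end{thebibliography}

\end{document}
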